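# Every convex shift-invariant functional gives an invariance of Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hariya proved that one-dimensional Wiener measure is invariant under an anticipative transformation built from exponential functionals. We show that the exponential can be replaced by any convex function, in any dimension. If $X$ is a periodic solution of $dX+\partial V(X)\,ds\ni dB$, then $B\mapsto 2(X-X_0)-B$ sends the Brownian bridge ending at $a$ to the bridge ending at $-a$, whenever $V(z)-a\cdot z$ is coercive. The potential may be nonsmooth, and may be infinite outside a convex set with nonempty interior. It may also be replaced by a nonlocal convex functional of the loop $X$. We prove that the gradient structure is necessary, and that the resulting invariances characterize the Brownian bridge up to a random scale.

## 1. Introduction

By Brownian scaling we work on $[0,1]$. Let $\Omega$ be the space of continuous $\phi:[0,1]\to\mathbb R^d$ with $\phi_0=0$. Let $B$ be a standard Brownian motion, $P_a$ the law of the Brownian bridge from $0$ to $a$, and $\beta$ a process with law $P_0$. The time reversal $R\phi(s)=\phi_{1-s}-\phi_1$ sends $P_a$ to $P_{-a}$.

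### 1.1 Known results

For $d=1$ and $c>0$, put
$$
\mathcal T^{(c)}\phi(s)=\phi_s-\frac1c\log\Big\{1+\frac{A_s}{A_1}\big(e^{2c\phi_1}-1\big)\Big\},\qquad A_s=\int_0^s e^{2c\phi_u}du .
$$
The main theorem of Hariya [H1], rescaled from $[0,c^2]$ to $[0,1]$, says that the involution $\mathcal T^{(c)}$ preserves Wiener measure. His proof shows that it sends $P_a$ to $P_{-a}$. In [H2] he obtained the limiting invariances for $c\to0$ and $c\to\infty$, given by the involutions
$$
\mathcal G\phi(s)=\phi_s-2s\phi_1,\qquad \mathcal M\phi(s)=\phi_s-\phi_1-|\phi_1+\delta_s|+|\delta_s|,
$$
where $\delta_s=\max_{[0,s]}\phi-\max_{[s,1]}\phi$. All three maps are the identity on $\{\phi_1=0\}$. In [H3] he proved Girsanov formulas, and invariances of weighted Wiener measures, for transformations that preserve the path $e^{-c\phi_s}A_s$ and move the endpoint.

Related results come from queues and integrable systems.

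- On the whole line there are the Brownian Burke theorems for reflection and for the exponential potential [HW, OY].
- Croydon and Sasada [CS] treat Pitman's transform of periodic Brownian motion.
- Corwin, Gu and Sorensen [CGS] and Engel et al. [E+] prove Burke properties for discrete periodic Pitman transforms. The latter paper also proves braid relations.
- Multidimensional Pitman transforms are built by composing one-dimensional ones along roots [BBO].

These results rest on the algebra of the exponential function or of its max-plus limit. Abstract criteria for a shift to preserve Wiener measure are studied in [UZ].

### 1.2 New results

Let $\mathbb T=\mathbb R/\mathbb Z$ and $L=C(\mathbb T;\mathbb R^d)$, with the supremum norm $\|\cdot\|$. Its dual is the space of finite $\mathbb R^d$-valued measures, with pairing $\langle x,\mu\rangle=\int x\cdot d\mu$. We identify a function $f$ with the measure $f\,ds$, and a vector with a constant loop. Write
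$$
\theta_hx=x_{\cdot+h},\qquad \check x_s=x_{-s},\qquad \bar x=\int_0^1x_s\,ds .
$$

Call $I:L\to(-\infty,\infty]$ **admissible** if it is convex, lower semicontinuous (lsc), bounded above on some nonempty open set, and satisfies $I\circ\theta_h=I$ for all $h$. As usual, $\mu\in\partial I(x)$ means that $I(x)<\infty$ and $I(y)\ge I(x)+\langle y-x,\mu\rangle$ for all $y\in L$. Put
$$
\mathcal D_I=\{a\in\mathbb R^d:\ I(z)-a\cdot z\to\infty\ \text{ as } |z|\to\infty,\ z\in\mathbb R^d\}.
$$

The basic example is $I_V(x)=\int_0^1V(x_s)\,ds$, where $V:\mathbb R^d\to(-\infty,\infty]$ is convex, lsc, and finite on a nonempty open set. If $V$ is differentiable on $\mathbb R^d$, then $\partial I_V(x)=\{\nabla V(x_s)\,ds\}$.

A loop $x\in L$ is a **solution for** $\phi\in\Omega$ if
$$
k:=\phi-(x-x_0)\ \text{ has bounded variation, and }\ dk\in\partial I(x).\tag{1}
$$
Let $G_I$ be the set of $\phi$ for which a solution exists and all solutions give the same $k$. On $G_I$ define
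$$
T_I\phi=\phi-2k=2(x-x_0)-\phi .
$$

**Theorem 1.** *Let $d\ge1$, let $I$ be admissible, and let $a\in\mathcal D_I$.*

1. *$P_a(G_I)=1$.*
2. *$T_I$ sends $P_a$ to $P_{-a}$.*
3. *$T_I$ is invertible modulo null sets, with inverse $RT_{\check I}R$, where $\check I(x)=I(\check x)$.*

*Conversely, for Wiener-almost every $\phi$ with $\phi_1\notin\mathcal D_I$, there is no solution.*

Conditioning on the endpoint gives the following.

**Corollary.** *If $I$ is admissible and $\mathcal D_I=\mathbb R^d$, then $T_I$ preserves Wiener measure and sends Brownian motion with drift $\mu$ to Brownian motion with drift $-\mu$. In particular, let $V$ be convex and differentiable with $V(z)/|z|\to\infty$. Then*
$$
dX_s=dB_s-\nabla V(X_s)\,ds,\qquad X_1=X_0,
$$
*almost surely has a solution, and $B_s-2\int_0^s\nabla V(X_u)\,du$, $0\le s\le1$, is a Brownian motion.*

Hariya's theorem follows from the case $d=1$, $V(z)=e^{2cz}/(2c)$ of Theorem 1. The invariances under $\mathcal G$ and $\mathcal M$ follow from two other cases. Section 4 proves this and gives new examples, one of them in closed form.

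The next theorem shows that monotonicity of the drift alone is not enough.

**Theorem 2.** *Let $b:\mathbb R^d\to\mathbb R^d$ be $C^1$ with bounded derivative, and suppose $(b(z)-b(z'))\cdot(z-z')\ge\kappa|z-z'|^2$ for some $\kappa>0$. Let $X$ be the unique solution of $dX=dB-b(X)\,ds$ with $X_1=X_0$. Then $B-2\int_0^\cdot b(X_u)\,du$ is a Brownian motion if and only if $b$ is a gradient.*

Finally, the family $\{T_I\}$ is large enough to determine the bridge.

**Theorem 3.** *Let $Y$ be a continuous $\mathbb R^d$-valued process with $Y_0=Y_1=0$ and $\int_0^1e^{-2\pi is}Y_s\,ds\ne0$ almost surely. The following are equivalent.*

1. *For every admissible $I$ with $0\in\mathcal D_I$, $T_IY$ is almost surely defined and has the law of $Y$.*
2. *$Y$ has the law of $\sigma\beta$, for a random $\sigma>0$ independent of $\beta$.*

To my knowledge these theorems are new, apart from linear cases of Theorem 1 and the exponential and one-sided reflection cases described above.

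**Sources of the method.** Lemma 4 is a nonsmooth form of two classical facts: the implicit midpoint rule is symplectic, and it conserves quadratic first integrals [HLW]. Deducing tightness from the invariance of Galerkin approximations is a standard device [AC]. The interior-ball bound on total variation is familiar from multivalued Skorokhod problems [C]. Weak existence and uniqueness are combined in the spirit of Yamada and Watanabe.

## 2. An exact finite-dimensional invariance

We use standard facts about maximal monotone operators and proximal maps; see [BC].

**Lemma 4.** *Let $E$ be a Euclidean space and $D$ a skew-symmetric operator on $E$. Let $f:E\to(-\infty,\infty]$ be proper, lsc and strongly convex, with $f\circ e^{hD}=f$ for all real $h$. Every $\xi\in E$ has a unique decomposition*
$$
\xi=Dy+p,\qquad p\in\partial f(y).
$$
*The two terms are orthogonal. The map $C\xi=Dy-p$ is continuous and preserves both the norm and Lebesgue measure. Hence it preserves the standard Gaussian measure.*

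*Proof.* The operators $\partial f\pm D$ are maximal monotone and strongly monotone. Each therefore has a single-valued Lipschitz inverse defined on all of $E$. This gives the decomposition and the continuity of $C\xi=2Dy-\xi$.

If $p\in\partial f(y)$, then
$$
0=f(e^{hD}y)-f(y)\ge\langle p,e^{hD}y-y\rangle
$$
for both signs of $h$. Thus $\langle p,Dy\rangle=0$ and $|C\xi|=|\xi|$.

Let $Q=(1+\partial f)^{-1}$. This map is Lipschitz and is the gradient of a convex function, so $S=Q'(u)$ exists and is symmetric for almost every $u$. The map $u\mapsto(Qu,u-Qu)$ is a bijection from $E$ onto the graph of $\partial f$. Therefore
$$
\Phi_\pm(u)=u-Qu\pm DQu
$$
are Lipschitz bijections of $E$, and $C\circ\Phi_+=-\Phi_-$.

For every symmetric $S$,
$$
\det(1-S+DS)=\det(1-S-DS).
$$
Indeed, for invertible $S$ the two sides are $\det(S^{-1}-1\pm D)\det S$, and the matrices $S^{-1}-1\pm D$ are transposes of each other. The general case follows by continuity.

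So $\det\Phi_+'=\det\Phi_-'$ almost everywhere. For Borel $g\ge0$, the area formula gives
$$
\int g(C\xi)\,d\xi=\int g(-\Phi_-(u))\,|\det\Phi_+'(u)|\,du=\int g(-\Phi_-(u))\,|\det\Phi_-'(u)|\,du=\int g(\eta)\,d\eta .\qquad\square
$$

## 3. Proof of Theorem 1

### Step 1. Preliminaries

The averages $N^{-1}\sum_{j<N}\theta_{j/N}x$ converge uniformly to $\bar x$. Convexity, shift invariance and lower semicontinuity therefore give
$$
I(\bar x)\le I(x).\tag{2}
$$
Suppose $I\le M$ on the closed ball of radius $2r$ about $x^*$. For $\|g\|\le2r$ we have $I(\theta_hx^*+g)=I(x^*+\theta_{-h}g)\le M$. Averaging in the same way, with $z_*=\overline{x^*}$, gives
$$
I(z_*+g)\le M\qquad\text{whenever }\|g\|\le2r.\tag{3}
$$
In particular, $I$ is continuous at the constant loop $z_*$.

We shall use the following closedness property:
$$
x^n\to x\text{ in }L,\quad \mu^n\to\mu\text{ weak}^*,\quad\mu^n\in\partial I(x^n)\quad\Longrightarrow\quad\mu\in\partial I(x).\tag{4}
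$$
It holds because $\langle y-x^n,\mu^n\rangle\to\langle y-x,\mu\rangle$ and $I$ is lsc.

By (4), the pairs $(\phi,x)$ that satisfy (1) with $\|dk\|\le N$ form a closed set. So the set of all pairs satisfying (1) is Borel. Projections of Borel sets are universally measurable. Hence $G_I$, the map $T_I$, and the exceptional sets used below are universally measurable. We work with completed measures.

Put $I_a(x)=I(x)-a\cdot\bar x$, which is admissible. A loop solves (1) for $I$ and $\phi$ exactly when it solves (1) for $I_a$ and $\phi^a_s=\phi_s-as$. Moreover $T_I\phi(s)=T_{I_a}\phi^a(s)-as$. In Steps 2–4 we may therefore assume
$$
a=0,\qquad I(z)\to\infty\ \text{ as }|z|\to\infty,\ z\in\mathbb R^d.\tag{5}
$$
By (2) and lower semicontinuity, $I$ is then bounded below.

### Step 2. Almost sure uniqueness

Let $e$ be a nonconstant element of the real trigonometric orthonormal basis of $L^2(\mathbb T;\mathbb R^d)$, and let $h_s=\int_0^se_u\,du$. Suppose $x$ and $x'$ are solutions for $\phi+\lambda h$ and $\phi+\lambda'h$, with bounded variation parts $k$ and $k'$. The loop $u=x-x'$ is continuous and of bounded variation, with
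$$
du=(\lambda-\lambda')e\,ds-(dk-dk').
$$
Since $\langle u,du\rangle=0$, monotonicity of $\partial I$ gives
$$
(\lambda-\lambda')\langle x-x',e\rangle=\langle x-x',dk-dk'\rangle\ge0 .
$$
Thus, for fixed $\phi$, the sets
$$
\{\langle x,e\rangle:\ x\text{ is a solution for }\phi+\lambda h\}\subset\mathbb R
$$
are ordered increasingly in $\lambda$. Their convex hulls have disjoint interiors, so at most countably many of these sets contain two points.

Now $\beta=\beta^\circ+\Lambda h$, where $\Lambda=\int e\cdot d\beta$ is standard normal and independent of $\beta^\circ$. By Fubini's theorem, almost surely all solutions for $\beta$ have the same coefficient $\langle x,e\rangle$. There are countably many $e$. So almost surely any two solutions differ by a constant, and hence give the same $k$.

### Step 3. Galerkin approximation

Let $E_n$ be the space of mean-zero $\mathbb R^d$-valued trigonometric polynomials of degree at most $n$. Give it the $L^2$ inner product, with norm $|\cdot|_2$, and let $\Pi_n$ be the orthogonal projection onto it. On $E_n$ the operator $D=d/ds$ is skew-symmetric and invertible, and $e^{hD}=\theta_h$. For $y\in E_n$ set
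$$
g_n(y)=\min_{z\in\mathbb R^d}I(y+z),\qquad f_n(y)=g_n(y)+\frac{|y|_2^2}{2n}.
$$
By (2), $I(y+z)\ge I(z)$. Together with (5), this shows that the minimum is attained and that $g_n$ is lsc. It is also proper, convex and shift invariant. So Lemma 4 applies to $f_n$; call the resulting map $C_n$.

**Lemma 5.** *Suppose that, along a sequence $n\to\infty$, the loops $w^n,y^n\in E_n$ converge uniformly to $w,y$, and that*
$$
p^n:=D(w^n-y^n)\in\partial f_n(y^n).
$$
*Then for some $z\in\mathbb R^d$, the loop $y+z$ is a solution for $w-w_0$.*

*Proof.* Put $q^n=p^n-y^n/n\in\partial g_n(y^n)$. Choose $z^n$ such that $x^n=y^n+z^n$ satisfies $I(x^n)=g_n(y^n)$. For $\zeta\in F_n:=E_n\oplus\mathbb R^d$,
$$
I(\zeta)\ge g_n(\zeta-\bar\zeta)\ge I(x^n)+\langle\zeta-x^n,q^n\rangle .
$$
So $q^n$ is a subgradient of $I|_{F_n}$ at $x^n$. Since $I$ is continuous at $z_*\in F_n$, the Moreau–Rockafellar sum rule, applied to $I$ and the indicator of $F_n$, extends it to a subgradient of $I$. That is, there is $\nu^n\in\partial I(x^n)$ with
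$$
\langle\zeta,\nu^n\rangle=\langle\zeta,q^n\rangle\qquad(\zeta\in F_n).\tag{6}
$$

Fix a mean-zero trigonometric polynomial $\psi$ with $\|w-\psi\|<r$. For large $n$ we have $\psi\in E_n$ and $\|w^n-\psi\|\le r$. Apply the subgradient inequality for $\nu^n$ at the point $z_*+w^n-\psi+g$, and take the supremum over $\|g\|\le r$. By (3) and (6),
$$
\begin{aligned}
I(x^n)+r\|\nu^n\|&\le M+\langle y^n-w^n+\psi,\ p^n-y^n/n\rangle\\
&=M+\langle D\psi,\ y^n-w^n\rangle-\tfrac1n\langle y^n-w^n+\psi,\ y^n\rangle .
\end{aligned}
$$
In the first line, constants drop out because $q^n$ has mean zero. The second line uses the skew-symmetry of $D$.

The right side is bounded in $n$. Since $I(x^n)\ge I(z^n)$, (5) shows that both $\|\nu^n\|$ and $|z^n|$ are bounded. Pass to a subsequence along which $z^n\to z$ and $\nu^n\to\nu$ weak$^*$. By (4), $\nu\in\partial I(y+z)$.

By (6), $\langle\zeta,\nu\rangle=-\langle\zeta',w-y\rangle$ for every trigonometric polynomial $\zeta$. So the continuous function $w-y$ has distributional derivative $\nu$. It therefore has bounded variation, and (1) holds for $x=y+z$ and $\phi=w-w_0$. $\square$

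### Step 4. Existence and invariance

Let $w^n=\Pi_n\beta$. Then $Dw^n$ is a standard Gaussian vector in $E_n$. Since $\beta$ is Hölder continuous, $w^n\to\beta-\bar\beta$ uniformly almost surely.

Put $\tilde w^n=D^{-1}C_nDw^n$. By Lemma 4, $\tilde w^n$ has the same law as $w^n$. By the definition of $C_n$, the midpoint $y^n=(w^n+\tilde w^n)/2$ satisfies
$$
D(w^n-y^n)\in\partial f_n(y^n).\tag{7}
$$

The pairs $(w^n,\tilde w^n)$ are tight in $L\times L$, because both marginals converge in law. Passing to a subsequence and using Skorokhod's representation theorem, we may assume that they converge almost surely to a pair $(w,\tilde w)$. Relation (7) survives this change of probability space, because the graph of $D^{-1}C_nD$ is closed. Both $w-w_0$ and $\tilde w-\tilde w_0$ have law $P_0$.

By Lemma 5, $\phi=w-w_0$ almost surely has a solution of the form $x=(w+\tilde w)/2+z$. With Step 2, this proves assertion 1. Moreover, almost surely
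$$
T_I\phi=2(x-x_0)-\phi=\tilde w-\tilde w_0,
$$
which proves assertion 2.

### Step 5. The inverse and the converse

Return to general $a$. The functional $\check I$ is admissible, and $\mathcal D_{\check I}=\mathcal D_I$. Let $x$ be a solution for $\phi\in G_I$, and put $k^*_s=k_1-k_{1-s}$. Then $dk^*$ is the image of $dk$ under $s\mapsto-s$, so $dk^*\in\partial\check I(\check x)$. Also
$$
RT_I\phi=\check x-\check x_0+k^*,\qquad R\phi=\check x-\check x_0-k^* .
$$
Under $P_a$, the path $RT_I\phi$ has law $P_a$, so it lies in $G_{\check I}$ almost surely. The two identities then give $T_{\check I}RT_I\phi=R\phi$. Exchanging $I$ and $\check I$ gives the inverse identity on the other side. This proves assertion 3.

Finally, suppose $\phi$ has a solution. Testing $dk\in\partial I(x)$ on constant loops shows that $I(z)-\phi_1\cdot z$ is bounded below on $\mathbb R^d$. So $\phi_1$ lies in the domain of the Legendre transform of $I|_{\mathbb R^d}$. That domain is convex, and its interior is $\mathcal D_I$ [R, §14]. The boundary of a convex set is Lebesgue-null, which proves the converse. $\square$

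## 4. Examples

### 4.1 Hariya's theorems

Let $d=1$ and $V(z)=e^{2cz}/(2c)$, so that $\mathcal D_{I_V}=(0,\infty)$. For $a=\phi_1>0$ set
$$
\lambda=\frac{e^{2ca}-1}{A_1},\qquad k_s=\frac1{2c}\log(1+\lambda A_s),\qquad x_s=\frac1{2c}\log\frac\lambda{2c}+\phi_s-k_s .
$$
Then $k_1=a$, so $x$ is a loop, and $k_s'=e^{2cx_s}=V'(x_s)$. Thus $x$ is a solution, and $\phi-2k=\mathcal T^{(c)}\phi$.

By Theorem 1, $\mathcal T^{(c)}$ sends $P_a$ to $P_{-a}$ for $a>0$. Since it is an involution, the same holds for $a<0$. This recovers the main theorem of [H1].

Next let $V=0$ on $(-\infty,0]$ and $V=\infty$ elsewhere. For $a>0$, extend $\phi$ to $\mathbb R$ by $\phi_{s+1}=\phi_s+a$, and put $m_s=\sup_{u\le s}\phi_u$. Then $x=\phi-m$ is a solution, and
$$
2k_s=2(m_s-m_0)=a+|a+\delta_s|-|\delta_s| .
$$
This gives the invariance under $\mathcal M$ in the same way. The choice $I(x)=|\bar x|^2/2$ gives $k_s=s\phi_1$, and hence $\mathcal G$.

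### 4.2 A new family in closed form

**Proposition 6.** *Let $d=1$ and $\ell>0$. Extend $B$ from $[0,1]$ to $\mathbb R$ by $B_{s+1}=B_s+B_1$, and put*
$$
m_s=\sup_{u\le s}\ \min\Big\{B_u-\ell,\ \min_{[u,s]}B\Big\}.
$$
*Then $B_s-2(m_s-m_0)$, $0\le s\le1$, is a Brownian motion. The same transformation sends $P_a$ to $P_{-a}$ for every real $a$.*

The expression for $m$ is a periodic version of the explicit two-sided Skorokhod map [KLRS].

*Proof.* We have $B-\ell\le m\le B$ and $m_{s+1}=m_s+B_1$. So $x=B-m$ is periodic with values in $[0,\ell]$. For $s\le s'$, splitting the supremum at $u=s$ gives
$$
\min\Big\{m_s,\ \min_{[s,s']}B\Big\}\le m_{s'}\le\max\Big\{m_s,\ \max_{[s,s']}B-\ell\Big\}.
$$
Hence $m$ is continuous, locally nondecreasing on $\{x>0\}$, and locally nonincreasing on $\{x<\ell\}$. These open sets cover the circle, so $m$ has bounded variation on $[0,1]$.

The positive part of $dm$ is carried by $\{x=\ell\}$ and the negative part by $\{x=0\}$. Thus $\langle y-x,dm\rangle\le0$ for every loop $y$ with values in $[0,\ell]$. This says $dm\in\partial I_V(x)$, where $V=0$ on $[0,\ell]$ and $V=\infty$ elsewhere. Here $\mathcal D_{I_V}=\mathbb R$, and Theorem 1 applies. $\square$

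### 4.3 Further cases

Each of the following has $\mathcal D_I=\mathbb R^d$, and so gives an invariance of Wiener measure.

- **Bäcklund transformations.** Take $d=1$ and $V(z)=\frac\kappa2\cosh2z$ with $\kappa>0$. The functions $u=x_0+\phi$ and $\tilde u=x_0+T_I\phi$ satisfy $(u-\tilde u)'=2\kappa\sinh(u+\tilde u)$. This is the spatial half of the classical Bäcklund transformation of the sinh-Gordon equation. Its periodic form therefore preserves white noise $u'$ on the circle.
- **Reflection in any convex body.** Take $V=0$ on a compact convex subset of $\mathbb R^d$ with nonempty interior, and $V=\infty$ outside it.
- **Singular interactions.** Take $V(z)=|z|^2-\sum_{i<j}\log(z_j-z_i)$ on $\{z_1<\dots<z_d\}$, and $V=\infty$ elsewhere.
- **Nonlocal functionals.** Take $I(x)=\|x\|^2$, or $I(x)=\int_0^1(|x_s|^2+|x_{s+\tau}-x_s|^4)\,ds$.

## 5. Proof of Theorem 2

For $\phi\in\Omega$ and $z\in\mathbb R^d$, let $x^z$ solve $x_s=z+\phi_s-\int_0^sb(x_u)\,du$. The derivative of $z\mapsto x_1^z$ is $J_1(x^z)$, where for any continuous path $x$ we define
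$$
\dot J_s(x)=-b'(x_s)J_s(x),\qquad J_0(x)=1.
$$
Strong monotonicity gives $\|J_1(x)\|\le e^{-\kappa}$. Hence $z\mapsto x_1^z-z$ is a $C^1$ diffeomorphism of $\mathbb R^d$. Its absolute Jacobian is $\Delta(x^z)$, where
$$
\Delta(x)=|\det(1-J_1(x))|\in[(1-e^{-\kappa})^d,\,2^d].\tag{8}
$$
For each $y\in\mathbb R^d$ there is thus a unique solution $X^y$ driven by $B$ with $X_1^y-X_0^y=y$. It depends continuously on $y$, and $X=X^0$.

If $b=\nabla V$, then $V$ is strongly convex and the Corollary applies.

Conversely, suppose $\tilde B=B-2\int_0^\cdot b(X_u)\,du$ is a Brownian motion. As in Step 5, $\check X$ is the periodic solution driven by $R\tilde B$. So $\check X$ has the law of $X$. We show that this forces $b$ to be a gradient.

**The law of $X$.** Density formulas of the following kind go back to Nualart and Pardoux [NP]; we derive the one we need. Let $S(x)=\int_0^1b(x_s)\cdot dx_s$, understood as the limit in probability of left-point dyadic Riemann sums, and put
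$$
\mathcal E(x)=\exp\Big(-S(x)-\tfrac12\int_0^1|b(x_s)|^2ds\Big).
$$
Let $F$ be a bounded continuous path functional with bounded support, and let $g\in C_c(\mathbb R^d)$. Change variables from $y$ to $z$, apply Girsanov's theorem, and condition on $B_1$. With $p$ the standard Gaussian density, this gives
$$
\begin{aligned}
\int g(y)\,\mathbb EF(X^y)\,dy
&=\int\mathbb E\big[g(x_1^z-z)\,(F\Delta)(x^z)\big]\,dz\\
&=\int g(y)\,p(y)\int\mathbb E\big[(F\Delta\mathcal E)(\beta^{z,y})\big]\,dz\,dy,
\end{aligned}\tag{9}
$$
where $\beta^{z,y}_s=z+\beta_s+sy$.

The inner integral is continuous in $y$. To see this, note that $z$ ranges over a bounded set, and that on the support of $F$ we may replace $b$ in $\mathcal E$ by a bounded Lipschitz function. Write
$$
d\beta_s=dW_s-\frac{\beta_s}{1-s}\,ds,\tag{10}
$$
with $W$ a Brownian motion. The variable $\int_0^1|\beta_s|(1-s)^{-1}ds$ has all exponential moments, by Jensen's inequality for the probability measure $ds/(2\sqrt{1-s})$. So the integrand is bounded in $L^2$, locally uniformly in $y$. It is also continuous in probability in $y$, and the claim follows.

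Since $\mathbb EF(X^y)$ is continuous too, we may let $g$ tend to $\delta_0$ in (9). Thus $X$ has density $p(0)\Delta\mathcal E$ with respect to
$$
\mathsf m=\int_{\mathbb R^d}\mathrm{Law}(z+\beta)\,dz .
$$

**Reversibility bounds $S$.** The measure $\mathsf m$ is invariant under $x\mapsto\check x$. Comparing left-point and right-point Riemann sums gives
$$
S(\check x)=-S(x)-\int_0^1\operatorname{div}b(x_s)\,ds\qquad\mathsf m\text{-a.e.}
$$
Equality of the laws of $X$ and $\check X$ therefore implies
$$
2S(x)=\log\frac{\Delta(x)}{\Delta(\check x)}-\int_0^1\operatorname{div}b(x_s)\,ds\qquad\mathsf m\text{-a.e.}
$$
By (8) and the boundedness of $b'$, there is a constant $K$ such that, for almost every $z$, we have $|S(z+\beta)|\le K$ almost surely.

**Boundedness of $S$ forces a gradient.** Fix such a $z$ and a smooth loop $\gamma$ with $\gamma_0=z$. For integers $N\ge1$ put $\gamma^N_s=\gamma_{Ns}$. By the Cameron–Martin theorem, $|S(\beta+\gamma^N)|\le K$ almost surely. On the other hand,
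$$
\mathbb ES(\beta+\gamma^N)=\mathbb E\int_0^1b(\beta_s+\gamma^N_s)\cdot d\beta_s+N\int_0^1\Gamma(s,Ns)\,ds,
$$
where $\Gamma(s,u)=\mathbb E\,b(\beta_s+\gamma_u)\cdot\gamma_u'$.

The first term is bounded in $N$, by (10), the linear growth of $b$, and $\mathbb E|\beta_s|^2\le d(1-s)$. The function $\Gamma$ is continuous, and periodic in $u$. Dividing by $N$ and letting $N\to\infty$, we obtain
$$
0=\int_0^1\!\!\int_0^1\Gamma(s,u)\,du\,ds=\int_0^1(b*\rho)(\gamma_u)\cdot\gamma'_u\,du,
$$
where $\rho$ is the symmetric density of $\beta$ at an independent uniform time. By continuity, this holds for smooth loops with any starting point. Hence
$$
(\partial_ib_j-\partial_jb_i)*\rho=0\qquad\text{for all }i,j.
$$
The Fourier transform $\hat\rho(\omega)=\int_0^1e^{-s(1-s)|\omega|^2/2}ds$ never vanishes. By Wiener's Tauberian theorem, the translates of $\rho$ span a dense subspace of $L^1$. So the bounded continuous functions $\partial_ib_j-\partial_jb_i$ vanish, and $b$ is a gradient. $\square$

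## 6. Proof of Theorem 3

**(2) implies (1).** For a constant $\sigma>0$, put $I^\sigma(x)=\sigma^{-2}I(\sigma x)$. This functional is admissible, $0\in\mathcal D_{I^\sigma}$, and $T_I(\sigma\phi)=\sigma T_{I^\sigma}\phi$. Condition on $\sigma$ and apply Theorem 1.

**(1) implies (2).** Fix $n$, and let $q$ be the law of $D\Pi_nY$ on $E_n$. We show that $q$ is spherically symmetric.

Let $H:E_n\to\mathbb R$ be smooth, strongly convex and shift invariant. For $\varepsilon>0$ take
$$
I(x)=\varepsilon H(\Pi_nx)+\tfrac12|\bar x|^2 .
$$
This functional is admissible, with $\mathcal D_I=\mathbb R^d$. Projecting equation (1) onto $E_n$ shows that $T_I$ acts on $\xi=D\Pi_n\phi$ by the map $C_\varepsilon$ of Lemma 4 for $f=\varepsilon H$. Thus $q$ is invariant under
$$
C_\varepsilon\xi=\xi-2\varepsilon\nabla H(y),\qquad\text{where }\ Dy+\varepsilon\nabla H(y)=\xi .
$$
By orthogonality, $|Dy|_2\le|\xi|_2$. So $y=D^{-1}\xi+O(\varepsilon)$, uniformly on bounded sets. Since $C_\varepsilon$ preserves the norm, for $g\in C_c^\infty(E_n)$ we may differentiate $\int g\circ C_\varepsilon\,dq$ at $\varepsilon=0$. This gives
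$$
\int\langle\nabla g,Z_H\rangle\,dq=0,\qquad Z_H(\xi):=(\nabla H)(D^{-1}\xi).\tag{11}
$$

Identity (11) is linear in $H$. It therefore holds for every shift-invariant $H\in C_c^\infty(E_n)$, because $H+A|\cdot|_2^2$ and $A|\cdot|_2^2$ are strongly convex for large $A$.

The divergence of $Z_H$ is the trace of a symmetric matrix times a skew-symmetric one, so it vanishes. Hence (11) says that $Z_H\cdot\nabla q=0$ in the sense of distributions. By shift invariance of $H$, each $Z_H$ is tangent to the spheres centred at $0$.

Let $U\subset E_n$ be the open cone on which the first Fourier coefficient, a vector in $\mathbb C^d$, is nonzero. Then $DU=U$ and $q(U)=1$. We claim that at each $\xi\in U$ the vectors $Z_H(\xi)$ span $\xi^\perp$.

Let $\alpha:E_n\to\mathbb C$ be a component of the first Fourier coefficient that does not vanish at $y=D^{-1}\xi$. Since $\alpha\circ\theta_h=e^{2\pi ih}\alpha$, the map $(h,u)\mapsto\theta_hu$ is a diffeomorphism
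$$
\mathbb T\times\{\alpha\in(0,\infty)\}\longrightarrow\{\alpha\ne0\}.
$$
Every smooth compactly supported function on the slice $\{\alpha\in(0,\infty)\}$ thus extends to a shift-invariant $H\in C_c^\infty(E_n)$. The gradients of these extensions at $y$ span the orthogonal complement of the orbit direction $Dy=\xi$. This proves the claim.

Locally on $U$, every smooth vector field tangent to the spheres is therefore a smooth combination of fields $Z_H$. So all angular derivatives of the distribution $q$ vanish on $U$.

The intersection of $U$ with the unit sphere is connected and has full surface measure, since the complement of $U$ is a subspace of codimension $2d\ge2$. It follows that, in polar coordinates, $q$ is the product of a radial measure and the uniform measure on the sphere.

This holds for every $n$. The Schoenberg–Kingman theorem [K] says that an infinite real random sequence with spherically symmetric finite-dimensional laws is a scale mixture of independent standard Gaussians. Apply it to the sequence $-\langle Y,e'\rangle$, where $e$ runs through the nonconstant trigonometric basis. Together with $Y_0=0$, this sequence determines $Y$. So $Y$ has the law of $\sigma\beta$ with $\sigma\ge0$ independent of $\beta$. The hypothesis on the first Fourier coefficient forces $\sigma>0$. $\square$

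## References

- [AC] S. Albeverio, A. B. Cruzeiro, Global flows with invariant (Gibbs) measures for Euler and Navier–Stokes two dimensional fluids, *Comm. Math. Phys.* 129 (1990).
- [BBO] P. Biane, P. Bougerol, N. O'Connell, Littelmann paths and Brownian paths, *Duke Math. J.* 130 (2005).
- [BC] H. Bauschke, P. Combettes, *Convex Analysis and Monotone Operator Theory in Hilbert Spaces*, Springer.
- [C] E. Cépa, Problème de Skorohod multivoque, *Ann. Probab.* 26 (1998).
- [CGS] I. Corwin, Y. Gu, E. Sorensen, Periodic Pitman transforms and jointly invariant measures, arXiv:2409.03613.
- [CS] D. Croydon, M. Sasada, Invariant measures for the box-ball system based on stationary Markov chains and periodic Gibbs measures, arXiv:1905.00186.
- [E+] E. Engel et al., The discrete periodic Pitman transform: invariances, braid relations, and Burke properties, arXiv:2508.05603.
- [H1] Y. Hariya, Invariance of Brownian motion associated with exponential functionals, arXiv:2203.08706.
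- [H2] Y. Hariya, Invariance of Brownian motion associated with past and future maxima, arXiv:2303.09163.
- [H3] Y. Hariya, A Girsanov-type formula for a class of anticipative transforms of Brownian motion associated with exponential functionals, arXiv:2211.12755.
- [HLW] E. Hairer, C. Lubich, G. Wanner, *Geometric Numerical Integration*, Springer, 2006.
- [HW] J. M. Harrison, R. J. Williams, On the quasireversibility of a multiclass Brownian service station, *Ann. Probab.* 18 (1990).
- [K] J. F. C. Kingman, On random sequences with spherical symmetry, *Biometrika* 59 (1972).
- [KLRS] Ł. Kruk, J. Lehoczky, K. Ramanan, S. Shreve, An explicit formula for the Skorokhod map on $[0,a]$, *Ann. Probab.* 35 (2007).
- [NP] D. Nualart, É. Pardoux, Boundary value problems for stochastic differential equations, *Ann. Probab.* 19 (1991).
- [OY] N. O'Connell, M. Yor, Brownian analogues of Burke's theorem, *Stochastic Process. Appl.* 96 (2001).
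- [R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
- [UZ] A. S. Üstünel, M. Zakai, Some measure-preserving point transformations on the Wiener space and their ergodicity, arXiv:math/0002198.
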